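\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHgr}{\mathcal{H}^{\mathrm{gr}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bG}{\overline{G}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

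\begin{abstract}
Satriano and Staal proved that every component of the Hilbert scheme of points containing the Galois closure of the square-zero algebra of rank $n\geq4$ is elementary. We prove that, for large $n$, there are more than $2^n$ such components. We also answer their question on the smoothness of the higher Galois closures $G^{(n)}(A_m)$: for $n\geq4$ and $m\geq2$, these are singular points of the Hilbert scheme, except when $(n,m)$ is $(4,2)$ or $(4,3)$.
\end{abstract}

\title[Galois closures lie on many elementary components]{Galois closures lie on exponentially many elementary components of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Hilbert scheme $\hilb^d(\bbA^N)$ is smooth and irreducible for $N\leq 2$ by a theorem of Fogarty \cite{Fog}, and it is reducible for $N\geq3$ and large $d$ by a theorem of Iarrobino \cite{Iar}. Its components are built from the \emph{\bfseries elementary components}, whose points are subschemes supported at a single point. Most of the classical examples of elementary components were found by exhibiting a smooth point on them \cite{IE,Sha,CEVV,Hui}. Jelisiejew \cite{Jel19} showed that smoothness is not needed: if an algebra has \emph{\bfseries trivial negative tangents}, meaning that its module $T^1$ vanishes in negative degrees, then all components containing it are elementary. This criterion does not tell us how many components have been found.

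Satriano and Staal \cite{SS} applied the criterion to the Galois closures introduced by Bhargava and Satriano \cite{BS}. Let $\kk$ be an algebraically closed field of characteristic $0$, and let $A_m=\kk[x_1,\dots,x_m]/(x_1,\dots,x_m)^2$. The \emph{\bfseries higher Galois closure} of $A_m$ is
\[
G^{(n)}(A_m)=A_m^{\otimes n}\big/\bigl(x_{i,1}+\dots+x_{i,n}\mid 1\leq i\leq m\bigr),
\]
where $x_{i,j}$ is the copy of $x_i$ in the $j$th tensor factor. For $m=n-1$, this is the Galois closure $G(A_{n-1})$ of \cite{BS}. Writing $d(n,m)$ for its dimension, we obtain a point of $\hilb^{d(n,m)}(\bbA^{m(n-1)})$. By \cite[Theorem 1.2]{SS}, this point has trivial negative tangents for all $n\geq4$ and $m\geq2$. Thus each pair $(n,m)$ yields at least one elementary component. Our main theorem shows that it typically yields a great many.

\begin{theorem}\label{thm:many}
If $n\geq6$ and $m\geq10$, then $G^{(n)}(A_m)$ lies on at least
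\[
\binom{\lceil m/3\rceil+n-8}{n-4}
\]
distinct elementary components of $\hilb^{d(n,m)}(\bbA^{m(n-1)})$. In particular, for all sufficiently large $n$, the Galois closure $G(A_{n-1})$ lies on more than $2^n$ elementary components.
\end{theorem}

In the range $n\geq4$ and $m\geq2$, the obstruction space $T^2_{\geq0}$ of $G^{(n)}(A_m)$ vanishes only for $(n,m)=(4,2)$ and $(4,3)$, and these two algebras are smooth points \cite[Theorem 1.4]{SS}. A point with non-zero obstruction space can still be smooth, as in the examples of \cite{Jel19}. Satriano and Staal asked whether the remaining Galois closures are singular points \cite[Question 7.2]{SS}. We answer this question in all cases, including those not covered by Theorem \ref{thm:many}.

\begin{theorem}\label{thm:singular}
Let $n\geq4$ and $m\geq2$. Then $G^{(n)}(A_m)$ is a singular point of the scheme $\hilb^{d(n,m)}(\bbA^{m(n-1)})$ if and only if $(n,m)\notin\{(4,2),(4,3)\}$.
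\end{theorem}

Both proofs start from the same observation. The dimension of $G^{(n)}(A_m)$ depends only on the structure of $A_m^{\otimes n}$ as a module over the polynomial ring generated by the sums $\sum_jx_{i,j}$. So any deformation of the algebra $A_m^{\otimes n}$ which leaves this module unchanged induces a flat deformation of the Galois closure. We construct such deformations in Section \ref{sec:deformations} by coupling the tensor factors in pairs. Theorem \ref{thm:singular} comes from obstructions between overlapping pairs, together with a separate argument in two small cases. For Theorem \ref{thm:many}, we deform $n-4$ of the tensor factors to families of Shafarevich's algebras \cite{Sha}, with Hilbert functions $(1,m-b_j,b_j)$. We then show that this structure survives all further graded deformations, and that the multiset of the $b_j$ can be recovered from a general point of the resulting component. No computer calculations are used in our arguments.

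Several ingredients come from earlier work. The passage from graded to arbitrary deformations is Jelisiejew's \cite{Jel19,Jel20}. Describing deformations of $A_m$ by associativity equations is classical; see \cite{Sha} and, for a recent treatment including linear spaces of solutions, \cite{IMP}. Second-order obstructions on Hilbert schemes of points are also computed in \cite{Sza}. The syzygies built from products of differences $x_{i,j}-x_{i,k}$ are adapted from \cite[Section 4]{SS}.

\begin{remark}
Our results concern the algebras $A_m$ only. They do not settle the broader question \cite[Question 1.11]{SS} of which algebras have Galois closures on elementary components. Theorem \ref{thm:many} gives a lower bound and not a classification, and we do not know whether the components it produces are generically reduced.
\end{remark}

The proof of Theorem \ref{thm:many} uses only a small portion of the families in Proposition \ref{prop:family}, which suggests the following.

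\begin{question}
Is there a constant $c>0$ such that $G(A_{n-1})$ lies on at least $2^{cn^2}$ components for all large $n$?
\end{question}

\section{Preliminaries}

\subsection{Linear functionals on Galois closures}

Write $A=A_m=\kk\oplus V$ and fix a basis of $V$. We call the indices $1,\dots,n$ \emph{\bfseries slots}. From now on, $v_j$ denotes the copy of $v\in V$ in slot $j$, and $V_j$ denotes the corresponding copy of $V$. Let $e(v)=\sum_jv_j$ and
\[
R=\Sym(V_1\oplus\dots\oplus V_n),\qquad S=R/(e(v)\mid v\in V),\qquad B=A^{\otimes n}.
\]
Then $S$ is a polynomial ring in $m(n-1)$ variables, and
\[
G:=G^{(n)}(A_m)=S/I,\qquad I=(u_jv_j\mid u,v\in V,\ 1\leq j\leq n).
\]
We write $S_i$ and $G_i$ for the pieces of degree $i$. The basis of $V$ refines this grading to a $\ZZ^m$-grading.

Let $\epsilon\colon A\to\kk$ be the augmentation. For a basis vector $v$, let $v^*\colon A\to\kk$ be the corresponding coordinate. Given distinct slots $j_0,\dots,j_r$ and distinct basis vectors $v^1,\dots,v^r$, put $\lambda_0=\epsilon$ and $\lambda_i=(v^i)^*$, and define a functional on the tensor product of these slots by
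\[
[j_0\dots j_r\,|\,v^1\dots v^r]\colon\ a_0\otimes\dots\otimes a_r\longmapsto\det\bigl(\lambda_p(a_q)\bigr).
\]
For example, $[12|x]$ sends $x_2$ to $1$ and $x_1$ to $-1$. A product of such brackets with disjoint sets of slots denotes their tensor product, with $\epsilon$ placed in each unused slot. These are the polytabloids of the theory of Specht modules, cf.\ \cite[Section 12]{BS}.

\emph{Every product of brackets descends from $B$ to $G$.} Indeed, the transpose of multiplication by $v$ kills $\epsilon$ and sends each $\lambda_i$ to a multiple of $\epsilon$. The transpose of $e(v)$ acts by the Leibniz rule, so it kills $\epsilon\wedge\lambda_1\wedge\dots\wedge\lambda_r$ and all tensor products of such elements.

For an ordered pair $P=(k,l)$ of distinct slots, let $\Delta_P\colon S_1\to V$ send $v_l$ to $v$, send $v_k$ to $-v$, and kill the other slots. For disjoint pairs $P,Q$, define
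\[
\Delta_{P,Q}\colon S_2\to V\otimes V,\qquad ff'\longmapsto\Delta_Pf\otimes\Delta_Qf'+\Delta_Pf'\otimes\Delta_Qf.
\]
Its coordinates are the functionals $[P|u][Q|v]$, so it is defined on $G_2$.

\begin{lemma}\label{l:free}
Let $n\geq6$, fix a slot $j$, and let $\bG=G/V_jG\simeq G^{(n-1)}(A_m)$. For $r=1,2$, the map $V\otimes\bG_r\to G_{r+1}$ given by $v\otimes f\mapsto v_jf$ is injective.
\end{lemma}

\begin{proof}
We first show that the $\Delta_{P,Q}$ with $P,Q$ avoiding $j$ have no common kernel on $\bG_2$. By the multigrading, it suffices to consider $f=\sum_{k\neq l}\gamma_{kl}u_kv_l$ for basis vectors $u,v$, where we take $\gamma$ symmetric if $u=v$. If $f$ is in the common kernel, then $\gamma_{kl}-\gamma_{kl'}$ does not depend on $k\notin\{l,l'\}$. These differences are additive on triples $l,l',l''$, as one sees by choosing $k$ outside the triple, so they have the form $\beta_l-\beta_{l'}$. Hence $\gamma_{kl}=\alpha_k+\beta_l$. Since $u_k\sum_{l\neq k}v_l=-u_kv_k=0$, we get $f=0$.

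Now suppose $\sum_zz_jf_z=0$, where $z$ runs over the basis and $f_z\in\bG_2$. Given $P,Q$ avoiding $j$, choose a sixth slot $i$. Applying $[ij|z][P|u][Q|v]$ for all $u,v$ gives $\Delta_{P,Q}f_z=0$, and so $f_z=0$. For $r=1$, use $[ij|z][P|u]$ instead.
\end{proof}

\subsection{Review of deformation theory}

Let $\cH=\hilb^{d(n,m)}(\Spec S)$. Its tangent space at $[G]$ is $\Hom_S(I,G)$. Let $\Lambda=\kk[s,t]/(s^2,t^2)$. Two tangent vectors $\varphi,\varphi'$ define a deformation over $\Lambda/(st)$, and we call them \emph{\bfseries compatible} if it extends to a deformation $\tG$ over $\Lambda$. At a smooth point, any two tangent vectors are compatible.

For a compatible pair, multiplication by $st$ identifies $G$ with $st\tG$. After choosing representatives in $S$ for the values of $\varphi$ and $\varphi'$, we have relations
\begin{equation}\label{eqn:second-order}
u_jv_j=s\,\varphi(u_jv_j)+t\,\varphi'(u_jv_j)+st\,\psi_j(uv)\qquad\text{in }\tG,
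\end{equation}
for some elements $\psi_j(uv)\in G$.

Let $\cHgr\subset\cH$ be the scheme of homogeneous ideals with the same Hilbert function as $I$, see \cite{HS}.

\begin{lemma}\label{l:graded}
Let $n\geq4$ and $m\geq2$. The number of components of $\cH$ containing $[G]$ is at least the number of components of $\cHgr$ containing $[G]$, and all of the former are elementary.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{SS}, $G$ has trivial negative tangents, so the last assertion is \cite[Theorem 1.2]{Jel19}. Let $\cH^+$ be the Bia\l ynicki-Birula decomposition of $\cH$. By \cite[Theorem 4.5]{Jel19}, the translation map $\cH^+\times\bbA^{m(n-1)}\to\cH$ is an open immersion near $([G],0)$. Composing its inverse with the limit map, we obtain a neighborhood $\mathcal U$ of $[G]$ and a morphism $\rho\colon\mathcal U\to\cHgr$ which is the identity on $\mathcal U\cap\cHgr$. Let $Z\ni[G]$ be a component of $\cHgr$, and choose a component $Z'\supset Z$ of $\cH$. The closure of $\rho(Z'\cap\mathcal U)$ is irreducible and contains $Z$, so it equals $Z$. Thus $Z'$ determines $Z$.
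\end{proof}

\subsection{Shafarevich's algebras}\label{sub:shaf}

Let $V=X\oplus Y$ with $a=\dim X$ and $b=\dim Y$, and assume
\begin{equation}\label{eqn:range}
b\geq3,\qquad a>2b.
\end{equation}
We regard $C\in\Hom(\Sym^2X,Y)$ as a symmetric product on $V$ which vanishes when one argument is in $Y$. It makes $\kk\oplus V$ into an algebra $E_C$, whose Hilbert function is $(1,a,b)$ if $C$ is surjective.

We use Shafarevich's tangent space computation \cite{Sha}, whose range of validity contains \eqref{eqn:range}: \emph{for general $C$, the tangent space to $\hilb^{m+1}(\bbA^a)$ at $E_C$ has dimension $a+b\bigl(\binom{a+1}{2}-b\bigr)$}, which is the dimension of the family of translates of such algebras. Adding $b$ variables adds $b(m+1)$ to this number. So the tangent space to $\hilb^{m+1}(\bbA^m)$ at $E_C$ has dimension
\begin{equation}\label{eqn:shaf-dim}
m+b\binom{a+1}{2}+ab.
\end{equation}

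For $c\in\Hom(\Sym^2V,V)$, let $d_C(c)$ be the class of the trilinear map
\[
(w,u,v)\longmapsto c(w,C(u,v))+C(w,c(u,v))
\]
modulo symmetric maps and maps of the form $\psi(u,v)w$ with $\psi\in(\Sym^2V)^*$. For $\lambda\in V^*$ and $g\in\Hom(Y,X)$, where $g$ is extended by zero on $X$, put
\[
c_\lambda(u,v)=\lambda(u)v+\lambda(v)u,\qquad (\delta_gC)(u,v)=C(gu,v)+C(u,gv)-gC(u,v).
\]
Let $K$ be the span of the $c_\lambda$ and $\Hom(\Sym^2X,Y)$. Direct substitution shows that $K$ and all $\delta_gC$ lie in $\ker d_C$.

\begin{lemma}\label{l:shaf}
For general $C$, we have $\ker d_C=K\oplus\{\delta_gC\mid g\in\Hom(Y,X)\}$. For general $C^1,C^2$, we have $\ker d_{C^1}\cap\ker d_{C^2}=K$.
\end{lemma}

\begin{proof}
We may assume $(C^1,C^2)\colon\Sym^2X\to Y^2$ is surjective. Suppose that $\delta_{g}C^1-\delta_{g'}C^2\in K$. Its component $\Sym^2X\to X$ gives $g'C^2-gC^1=c_\lambda$ on $\Sym^2X$, for some $\lambda$. The left side has rank at most $2b<a$, while the right side is onto $X$ unless $\lambda|_X=0$. So both sides vanish and $g=g'=0$. This shows that the sum in the first statement is direct, of dimension \eqref{eqn:shaf-dim}, and that the first statement implies the second.

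It remains to see that every $c\in\ker d_C$ comes from a tangent vector to $\hilb^{m+1}(\bbA^m)$. Choose $\psi$ making $c(w,C(u,v))+C(w,c(u,v))+\psi(u,v)w$ symmetric. Over $\kk[t]/(t^2)$, consider the unital product $u\cdot v=C(u,v)+tc(u,v)+t\psi(u,v)$, and let $\mu_u$ be multiplication by $u$. Then $[\mu_w,\mu_u]$ kills $1$ and sends $v$ to a scalar $t\alpha(w,u,v)$. Apply the Jacobi identity for $\mu_z,\mu_w,\mu_u$ to $v$ and take the component in $V$. We get $\alpha(w,u,v)z+\alpha(u,z,v)w+\alpha(z,w,v)u=0$. Since $m\geq3$, this forces $\alpha=0$, so the product is associative.
\end{proof}

\section{Deformations of Galois closures}\label{sec:deformations}

We begin with first-order deformations involving two slots.

\begin{lemma}\label{l:theta}
Let $j\neq k$ and let $\Phi\colon\Sym^2V\to V_jV_k$ be linear. There is a tangent vector $\theta\in\Hom_S(I,G)$ with $\theta(u_jv_j)=\theta(u_kv_k)=\Phi(uv)$ and $\theta(u_lv_l)=0$ for $l\neq j,k$.
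\end{lemma}

\begin{proof}
Let $D$ be the quotient of $\Sym(V_j\oplus V_k)[s]/(s^2)$ by all cubics and by the elements $u_jv_j-s\Phi(uv)$ and $u_kv_k-s\Phi(uv)$. It is free of rank $(m+1)^2$ over $\kk[s]/(s^2)$. Let $v\in V$ act on $D$ by $p_v=v_j+v_k$, and put $r_v=v_j-v_k$. Then $D$ is generated over $(\Sym V)[s]$ by $1$ and the $r_v$, and
\[
p_ur_v+p_vr_u=2(u_jv_j-u_kv_k)=0.
\]
So $D$ is a quotient of $M[s]/(s^2)$, where $M$ is the $\Sym V$-module
\[
M=(\kk\oplus V\oplus\Sym^2V)\oplus(V\oplus{\textstyle\bigwedge^2}V).
\]
As $\dim M=(m+1)^2$, the quotient map is an isomorphism. Hence the quotient of $D\otimes A^{\otimes(n-2)}$ by the elements $e(v)$ is free over $\kk[s]/(s^2)$. This is the required deformation of $G$.
\end{proof}

For basis vectors $x,y$, possibly equal, we write $\theta_{jk}(xy\mapsto q)$ for the tangent vector obtained when $\Phi$ sends $xy$ to $q$ and kills the other monomials.

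Under a nilpotence condition, all pairs of slots can be deformed at once. For each slot $j$, choose a subspace $Y(j)\subset V$ spanned by basis vectors, and let $Y_j\subset V_j$ be its copy. Let $W$ be the vector space of collections $\Phi=(\Phi_{jk})_{j\neq k}$ of linear maps
\[
\Phi_{jk}=\Phi_{kj}\colon\Sym^2\bigl(V/(Y(j)+Y(k))\bigr)\longrightarrow Y_jY_k.
\]
For $\Phi\in W$, put
\[
I_\Phi=\Bigl(u_jv_j-\sum_{k\neq j}\Phi_{jk}(uv)\ \Bigm|\ u,v\in V,\ 1\leq j\leq n\Bigr),\qquad G_\Phi=S/I_\Phi.
\]

\begin{proposition}\label{prop:family}
Every $G_\Phi$ has the same Hilbert function as $G$. Hence $\Phi\mapsto I_\Phi$ defines a morphism $W\to\cHgr$ sending $0$ to $[G]$.
\end{proposition}

\begin{proof}
We define operators $N_{jk}(v)$ and $\gamma_{jk}=\gamma_{kj}$ on $B$, acting only in slots $j$ and $k$. Writing slot $j$ first, they are given by
\[
N_{jk}(v)\colon u\otimes1\mapsto\Phi_{jk}(uv),\qquad\gamma_{jk}\colon u\otimes v\mapsto\Phi_{jk}(uv),
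\]
and by zero on the other summands of $(\kk\oplus V)^{\otimes2}$. Each takes values in $Y_j\otimes Y_k$, and each kills $Y_j\otimes A$ and $A\otimes Y_k$. So the product of two of these operators is zero if they share a slot, and in particular they all commute. Moreover, $v_j$ and $v_k$ kill their images, and
\[
N_{jk}(u)\circ v_k=0,\qquad N_{jk}(u)\circ v_j=\Phi_{jk}(uv),\qquad\gamma_{jk}\circ v_k=N_{jk}(v),
\]
where elements of $B$ act by multiplication.

Put $\tilde v_j=v_j+\sum_{k\neq j}N_{jk}(v)$. By the identities above, these operators commute and $\tilde u_j\tilde v_j=\sum_k\Phi_{jk}(uv)$. Also $\tilde y_j=y_j$ for $y\in Y(j)$. Thus the $\tilde v_j$ make $B$ a graded module over $R/J_\Phi$, where $J_\Phi\subset R$ has the same generators as $I_\Phi$. Applying the monomials with at most one variable from each slot to $1$, we obtain the standard basis of $B$. These monomials also span $R/J_\Phi$, because each relation replaces a product of two variables from one slot by terms involving fewer variables outside $\bigoplus_jY_j$, or by zero. So $R/J_\Phi\simeq B$, and
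\[
G_\Phi\simeq B\Big/\sum_v\tilde e(v)B,\qquad\text{where }\tilde e(v)=\sum_j\tilde v_j.
\]

Finally, $\gamma=\sum_{j<k}\gamma_{jk}$ is nilpotent and preserves degrees. We have $[\gamma,e(v)]=\sum_{j\neq k}N_{jk}(v)$, which commutes with $\gamma$. Therefore $\exp(\gamma)\,e(v)\exp(-\gamma)=\tilde e(v)$, and $\exp(\gamma)$ induces an isomorphism of graded vector spaces $G\simeq G_\Phi$.
\end{proof}

\section{Galois closures are singular points: Theorem \ref{thm:singular}}

In each case we give two tangent vectors $\varphi,\varphi'$, assume that they are compatible, and derive a contradiction from \eqref{eqn:second-order}. The letters $x,y,z,w$ denote distinct basis vectors of $V$.

\subsection{The case where \texorpdfstring{$m\geq3$ and $n\geq5$}{m>=3 and n>=5}}

\begin{proposition}\label{prop:m3}
If $m\geq3$ and $n\geq5$, then $\varphi=\theta_{12}(x^2\mapsto y_1w_2)$ and $\varphi'=\theta_{13}(y^2\mapsto w_1x_3)$ are not compatible.
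\end{proposition}

\begin{proof}
Expanding $y_1\cdot x_1^2=x_1\cdot x_1y_1$ in $\tG$ gives
\[
w_1w_2x_3+y_1\psi_1(x^2)=x_1\psi_1(xy)\qquad\text{in }G.
\]
The functional $[41|w][523|wx]$ kills $x_1G+y_1G$, but sends $w_1w_2x_3$ to $1$.
\end{proof}

\subsection{The case where \texorpdfstring{$n=4$ and $m\geq4$}{n=4 and m>=4}}

Here and in the next subsection we use a cubic identity. Let $p=x_1+x_2+x_3$, and let $f=\sum_{j\leq3}\alpha_jx_j$ with $\sum_j\alpha_j=0$. Comparing coefficients shows that
\begin{equation}\label{eqn:cubic}
p^2f=\sum_{j\leq3}P_j(f)\,x_j^2,\qquad\text{where }P_j(f)=f+2\alpha_j(p-x_j).
\end{equation}
For $\{j,k,l\}=\{1,2,3\}$, we have
\begin{equation}\label{eqn:Psum}
P_j(f)+P_k(f)=-2\alpha_l(x_j+x_k).
\end{equation}
Suppose that $\varphi=\theta_{12}(x^2\mapsto q)$ and that $\varphi'$ kills every $x_j^2$. Abbreviating $\psi_j=\psi_j(x^2)$, we obtain
\begin{equation}\label{eqn:master}
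p^2f=-2\alpha_3\,sq(x_1+x_2)+st\sum_{j\leq3}P_j(f)\psi_j\qquad\text{in }\tG.
\end{equation}

\begin{proposition}\label{prop:n4}
If $n=4$ and $m\geq4$, then $\varphi=\theta_{12}(x^2\mapsto y_1z_2)$ and $\varphi'=\theta_{13}(xy\mapsto w_1y_3)$ are not compatible.
\end{proposition}

\begin{proof}
We have $sq(x_1+x_2)=st\,w_1z_2y_3$ and $p^2=x_4^2=st\,\psi_4$. Taking $\alpha_3\neq0$ in \eqref{eqn:master} shows that $w_1z_2y_3\in(x_1,\dots,x_4)G$. The functional $[4123|wzy]$ kills this ideal, but sends $w_1z_2y_3$ to $1$.
\end{proof}

\subsection{The case where \texorpdfstring{$m=2$, and $n=6$ or $n\geq8$}{m=2, and n=6 or n>=8}}

\begin{proposition}\label{prop:n8}
If $m=2$ and $n\geq8$, then $\varphi=\theta_{12}(x^2\mapsto y_1y_2)$ and $\varphi'=\theta_{13}(xy\mapsto y_1y_3)$ are not compatible.
\end{proposition}

\begin{proof}
Now $sq(x_1+x_2)=st\,y_1y_2y_3$. Let $r=\lfloor(n-3)/2\rfloor$ and $g=\prod_{i=1}^r(x_{2i+2}-x_{2i+3})$. We have $p=-(x_4+\dots+x_n)$, and at most one of these variables is missing from $g$. Hence $gp^2=\sum_{j\geq4}Q_jx_j^2$, where the $Q_j$ are forms of degree $r$ in $x_4,\dots,x_n$. Multiplying \eqref{eqn:master} by $g$, we find
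\[
gy_1y_2y_3\in(x_1,\dots,x_n)^{r+1}G.
\]
The element on the left has degree $r$ in $x$, so it must be zero. For $n\geq9$, however, the functional
\[
[451|xy][672|xy][893|xy]\prod_{i=4}^r[2i+2,2i+3\,|\,x]
\]
sends it to $(-2)^r$. For $n=8$, the functional $[451|xy][672|xy][83|y]$ sends it to $4$.
\end{proof}

\begin{proposition}\label{prop:n6}
If $m=2$ and $n=6$, then $\varphi=\theta_{12}(x^2\mapsto y_1y_2)$ and $\varphi'=\theta_{13}(xy\mapsto y_1x_3)$ are not compatible.
\end{proposition}

\begin{proof}
Put $\nu_1=x_1y_2y_3$, $\nu_2=y_1x_2y_3$ and $\nu_3=y_1y_2x_3$. Then $sq(x_1+x_2)=st\,\nu_3$. Let $h$ be a linear form in $x_4,x_5,x_6$ whose coefficients sum to zero, and define $P_j(h)$ for $j\geq4$ as in \eqref{eqn:cubic}. Since $p^2=(x_4+x_5+x_6)^2$, computing $p^2fh$ in two ways gives
\begin{equation}\label{eqn:n6}
2\alpha_3\nu_3h=h\sum_{j\leq3}P_j(f)\psi_j-f\sum_{j\geq4}P_j(h)\psi_j\qquad\text{in }G,
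\end{equation}
for all $f$ and $h$. Expanding $y_j\cdot x_j^2=x_j\cdot x_jy_j$ gives $y_j\psi_j\in x_jG$ for every $j$, because $sy_1^2$, $sy_2^2$, $tx_1y_1$ and $tx_3^2$ vanish in $\tG$. By the multigrading, we may replace each $\psi_j$ by its component which is quadratic in $y$ and free of $x$. Then \eqref{eqn:n6} still holds, and $y_j\psi_j=0$.

Average over the permutations of the slots which preserve $\{1,2,3\}$. We obtain an invariant collection $(\psi_j)$ with $y_j\psi_j=0$, for which the right side of \eqref{eqn:n6} equals $\frac23h\sum_j\alpha_j\nu_j$. In $G$ we have $y_4+y_5+y_6=-(y_1+y_2+y_3)$, and $y_4y_5+y_4y_6+y_5y_6$ is half the square of this element. So invariance implies that $\psi_1$ is a combination of $y_1(y_2+y_3)$ and $y_2y_3$. The functional $[41|y][52|y][63|y]$ shows that $y_1y_2y_3\neq0$, and hence $\psi_1=\kappa y_1(y_2+y_3)$ for some $\kappa\in\kk$. By invariance and \eqref{eqn:Psum},
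\[
\sum_{j\leq3}P_j(f)\psi_j=\kappa\sum_{j<k\leq3}\bigl(P_j(f)+P_k(f)\bigr)y_jy_k=0.
\]
The sum over $j\geq4$ vanishes in the same way. It follows that $(\nu_1-\nu_2)(x_4-x_5)=0$. But $[612|xy][453|xy]$ sends this element to $-4$.
\end{proof}

\subsection{The case where \texorpdfstring{$m=2$ and $n=5,7$}{m=2 and n=5,7}}

In these two cases we use tangent vectors of a different kind.

\begin{lemma}\label{l:57}
Let $m=2$ and $n\in\{5,7\}$. Assign to the generators $x_j^2,x_jy_j,y_j^2$ of $I$ elements of $G$ of a common degree at least $2$. If the assignment respects the syzygies
\begin{equation}\label{eqn:slot-syz}
y_j\cdot x_j^2=x_j\cdot x_jy_j,\qquad y_j\cdot x_jy_j=x_j\cdot y_j^2,
\end{equation}
then it defines an element of $\Hom_S(I,G)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.6]{SS}, the Hilbert function of $G$ is $(1,8,21,10)$ for $n=5$ and $(1,12,57,126,84)$ for $n=7$. Let $D=(n+1)/2$ be the top degree. Syzygies of degree greater than $D$ impose no condition. So it suffices to show that those of degree at most $D$ are generated by \eqref{eqn:slot-syz} and Koszul syzygies.

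The tensor product of the Hilbert--Burch resolutions of the $n$ slots resolves $B$ over $R$. After tensoring with $S$, its homology is the Koszul homology $H_i$ of $e(x),e(y)$ on $B$. We must show that $H_1$ vanishes in degrees at most $D$. The alternating sum of the Hilbert series of the $H_i$ is $(1+2\tau)^n(1-\tau)^2$, and its coefficients up to degree $D$ agree with the Hilbert function of $H_0=G$. Thus it is enough to show that $H_2$ vanishes in these degrees.

Multiplication by the sum of the variables on $\kk[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$ is injective in degrees less than $N/2$ \cite{Sta}. So $e(x)$ is injective on the part of $B$ of bidegree $(i,i')$ when $2i+i'<n$. This includes all degrees at most $2$, and $D-2\leq2$, so $H_2$ vanishes in degrees at most $D$.
\end{proof}

\begin{proposition}\label{prop:n57}
If $m=2$ and $n\in\{5,7\}$, then $G$ has two tangent vectors which are not compatible.
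\end{proposition}

\begin{proof}
Let $g=\prod_{i=1}^{(n-1)/2}(y_{2i-1}-y_{2i})$, and let $g_i$ be the product with its $i$th factor omitted. In $S$ we have
\[
y_ng=-\sum_i(y_{2i-1}^2-y_{2i}^2)g_i.
\]
Let $\varphi$ send $x_n^2$ to $g$, let $\varphi'$ send $y_1^2$ to $x_1x_2$, and let each kill the other generators. By Lemma \ref{l:57}, both are tangent vectors. If they are compatible, then $sy_ng=-st\,x_1x_2g_1$ in $\tG$, and \eqref{eqn:slot-syz} for $j=n$ gives
\begin{equation}\label{eqn:n57}
x_1x_2g_1=y_n\psi_n(x^2)-x_n\psi_n(xy),\qquad y_n\psi_n(xy)=x_n\psi_n(y^2).
\end{equation}
For $n=7$, the functional $[341|yx][562|yx]$ kills $x_7G+y_7G$ and sends $x_1x_2g_1$ to $4$, a contradiction.

For $n=5$, let $F=[25|x][341|yx]$ and $F'=[25|y][341|yx]$. For all $h\in G$ we have $F(y_5h)=F'(x_5h)=0$ and $F(x_5h)=F'(y_5h)$. The second equation in \eqref{eqn:n57} therefore gives $F(x_5\psi_5(xy))=0$, and then the first gives $F(x_1x_2g_1)=0$. However, $F(x_1x_2g_1)=2$.
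\end{proof}

\subsection{Proof of Theorem \ref{thm:singular}}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
The pairs $(4,2)$ and $(4,3)$ give smooth points by \cite[Theorem 1.4]{SS}. For every other pair, one of Propositions \ref{prop:m3}, \ref{prop:n4}, \ref{prop:n8}, \ref{prop:n6} and \ref{prop:n57} provides two tangent vectors which are not compatible, so the point is singular.
\end{proof}

\section{Elementary components through Galois closures: Theorem \ref{thm:many}}

Throughout this section, $n\geq6$. Choose integers $b_5,\dots,b_n$ with $3\leq b_j<m/3$, and put $b_1=\dots=b_4=2$. Let $Y(j)$ be the span of the first $b_j$ basis vectors, and let $W$ be the corresponding space from Section \ref{sec:deformations}. We denote the first two basis vectors by $\eta^1,\eta^2$; they lie in every $Y(j)$.

When a slot $j$ is fixed, we identify $V$ with $V_j$ and write $\bG=G/V_jG$. We also choose a complement $L$ to $V_j$ in $S_1$, and identify it with $\bG_1$. Reducing $\sum_k\Phi_{jk}$ modulo $Y_jV_j$ gives a map
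\[
C_j\colon\Sym^2(V/Y(j))\longrightarrow Y(j)\otimes L,
\]
and the generators of $I_\Phi$ belonging to slot $j$ generate the ideal
\[
\fq_j=\bigl(uv-C_j(u,v)\mid u,v\in V_j\bigr).
\]

\subsection{Persistence of the ideals \texorpdfstring{$\fq_j$}{qj}}

Let $\cP_b$ be the smooth variety of triples $(Y,U,C)$, where $Y\subset U\subset S_1$ are subspaces of dimensions $b$ and $m$, and $C\colon\Sym^2(U/Y)\to Y\otimes(S_1/U)$ is linear. Such a triple defines an ideal
\[
\fq=\bigl(uv-C(u,v)\mid u,v\in U\bigr)\supset YU.
\]
If $L$ is a complement to $U$, then $S/\fq$ is the free $\Sym L$-module on $\kk\oplus U$. Indeed, the product defined by $C$ is associative, since all triple products of elements of $U$ vanish. So these ideals form a flat family over $\cP_b$, equivariant for $\GL(S_1)$. In particular, for $\Phi\in W$ we have a map
\begin{equation}\label{eqn:KS}
T_{(Y_j,V_j,C_j)}\cP_{b_j}\longrightarrow\Hom_S(\fq_j,S/\fq_j)_0\longrightarrow\Hom_S(\fq_j,G_\Phi)_0.
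\end{equation}
Our goal is to show that it is surjective. We need one more fact about products in $\bG$.

\begin{lemma}\label{l:ell}
Fix $j\geq5$, and let $\ell_i=\sum_{k=1}^4k\,\eta^i_k\in\bG_1$ for $i=1,2$. If $f_1,f_2\in\bG_1$ satisfy $\ell_1f_1+\ell_2f_2=0$, then $(f_1,f_2)$ is a scalar multiple of $(\ell_2,-\ell_1)$.
\end{lemma}

\begin{proof}
Put $p_k=k$ for $k\leq4$ and $p_k=0$ otherwise. Choose $r\geq5$ with $r\neq j$. For a pair $P=(k,l)$ in $\{1,2,3,4,r\}$, let $v^{i,P}=\Delta_Pf_i/(p_l-p_k)$. Applying $\Delta_{P,Q}$ to our relation gives
\[
\sum_{i=1}^2\bigl(\eta^i\otimes v^{i,Q}+v^{i,P}\otimes\eta^i\bigr)=0
\]
for disjoint $P,Q$. In a set of five elements, two pairs which meet are both disjoint from a third pair. Hence $v^{i,Q}=v^i$ does not depend on $Q$. Taking $Q=(1,2)$ shows that it does not depend on $r$ either, so $f_i=\sum_kp_kv^i_k$. The displayed equation now says that $\eta^1v^1+\eta^2v^2=0$ in $\Sym^2V$, so $(v^1,v^2)$ is a multiple of $(\eta^2,-\eta^1)$.
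\end{proof}

\begin{proposition}\label{prop:surjective}
For general $\Phi\in W$ and every $j\geq5$, the map \eqref{eqn:KS} is surjective.
\end{proposition}

\begin{proof}
By flatness, $\Hom_S(\fq_j,G_\Phi)_0$ is the kernel of a map of vector bundles on $W$, evaluated at $\Phi$. Surjectivity of \eqref{eqn:KS} is therefore exactness of a three-term complex of vector bundles, which is an open condition. So we may fix $j$ and verify it at the generic point of one line in $W$.

Write $V=X\oplus Y$ with $Y=Y(j)$; then \eqref{eqn:range} holds. Choose general $C^1,C^2\colon\Sym^2X\to Y$. Define $\Phi$ by
\[
\Phi_{jk}(uv)=k\sum_{i=1}^2C^i(u,v)_j\,\eta^i_k\qquad\text{for }1\leq k\leq4,
\]
and by zero for all other pairs. Then $C:=C_j=C^1\otimes\ell_1+C^2\otimes\ell_2$. Let $\cO=\kk[s]_{(s)}$, and let $\fq_\cO$ and $G_\cO$ be the families attached to $s\Phi$. The ideal $\fq_\cO$ is generated by the elements $f(u,v)=uv-sC(u,v)$.

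Let $M=\Hom(\fq_\cO,G_\cO)_0$. Let $M'\subset M$ consist of the elements having a non-zero $\cO$-multiple which is induced by a tangent vector to $\cP_{b_j}$. We must show that $M'=M$. Since $G_\cO$ is torsion-free, an element of $M$ which vanishes modulo $s$ lies in $sM$. By Nakayama's lemma, it suffices to show that every $\varphi\in M$ agrees modulo $s$ with an element of $M'$.

Write $C(u,v)=\sum_yy\otimes C_y(u,v)$, where $y$ runs over the basis of $Y$. Since $f(w,y)=wy$, we have
\[
wf(u,v)+s\sum_yC_y(u,v)f(w,y)=wuv.
\]
It follows that
\begin{equation}\label{eqn:sym}
w\,\varphi(f(u,v))+s\sum_yC_y(u,v)\,\varphi(f(w,y))
\end{equation}
is symmetric in $u,v,w$. Reduce modulo $s$ and take $w$ independent of $u$. Lemma \ref{l:free} then shows that $\varphi(f(u,v))$ maps to zero in $\bG_2$. Hence
\[
\varphi(f(u,v))=c(u,v)+s\psi(u,v)
\]
for linear maps $c\colon\Sym^2V\to V\otimes L$ and $\psi\colon\Sym^2V\to(G_\cO)_2$. Substitute this in \eqref{eqn:sym}, use the relations $wz=sC(w,z)$, divide by $s$, and reduce modulo $s$. By Lemma \ref{l:free} again,
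\[
c(w,C(u,v))+C(w,c(u,v))+w\otimes\psi(u,v)\in V\otimes\bG_2
\]
is symmetric. In the notation of Section \ref{sub:shaf}, with coefficients in $\bG$, this gives
\begin{equation}\label{eqn:cocycle}
\ell_1\,d_{C^1}(c)+\ell_2\,d_{C^2}(c)=0.
\end{equation}

Extend $\ell_1,\ell_2$ to a basis $(\ell_\alpha)$ of $L$, and write $c=\sum_\alpha c^\alpha\otimes\ell_\alpha$. By Lemma \ref{l:ell}, equation \eqref{eqn:cocycle} implies
\begin{equation}\label{eqn:components}
d_{C^1}c^\alpha=0\ \ (\alpha\neq2),\qquad d_{C^2}c^\alpha=0\ \ (\alpha\neq1),\qquad d_{C^1}c^2=-d_{C^2}c^1.
\end{equation}

We now exhibit enough elements of $M'$. Moving $V_j$ by linear maps $V_j\to L$ and varying $C$, we obtain all $c\in K\otimes L$. Next, a map $g\colon Y\to X$ extends to a derivation of $S$ which kills $X$ and $L$. It sends $f(u,v)$ to $s\,(\delta_gC)(u,v)$ in $G_\cO$, where $\delta_gC=\sum_i\delta_gC^i\otimes\ell_i$. Dividing by $s$ gives an element of $M'$ with $c=\delta_gC$.

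Return to an arbitrary $\varphi$. By \eqref{eqn:components} and Lemma \ref{l:shaf}, after subtracting an element of the last kind we may assume $c^1\in K$. Then \eqref{eqn:components} shows that every $c^\alpha$ lies in $\ker d_{C^1}\cap\ker d_{C^2}=K$. Thus $c\in K\otimes L$, which finishes the proof.
\end{proof}

\begin{proposition}\label{prop:persist}
Let $\Phi\in W$ be general and $j\geq5$. Let $J$ be a graded deformation of $I_\Phi$ over a complete Noetherian local $\kk$-algebra $\cO$ with residue field $\kk$. Then $(Y_j,V_j,C_j)$ lifts to an $\cO$-point of $\cP_{b_j}$ whose ideal is contained in $J$.
\end{proposition}

\begin{proof}
It suffices to lift along a small extension $\cO'\to\cO''$ of Artinian quotients of $\cO$, with kernel $\mathfrak a$. Suppose we have the desired point over $\cO''$. Since $\cP_{b_j}$ is smooth, it lifts to $\cO'$; let $\fq'$ be the ideal of a lift. The map $\fq'\to(S\otimes\cO')/J$ takes values in $\mathfrak a\otimes G_\Phi$. By flatness, it is given by an element of $\mathfrak a\otimes\Hom_S(\fq_j,G_\Phi)_0$. Changing the lift by a tangent vector changes this element by its image under \eqref{eqn:KS}. By Proposition \ref{prop:surjective}, we can make it zero.
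\end{proof}

\subsection{An invariant of components}

For $J\in\cHgr$, let $\Sigma(J)$ be the scheme of flags $\kk y\subset U\subset S_1$ such that $\dim U=m$ and $yU\subset J$. These schemes are the fibers of a projective morphism $\Sigma\to\cHgr$. We write $\PP(Y)$ for the space of lines in $Y$.

\begin{proposition}\label{prop:Sigma}
For general $\Phi\in W$, we have an equality of schemes
\[
\Sigma(I_\Phi)=\coprod_{j=1}^n\PP(Y_j)\times\{V_j\}.
\]
\end{proposition}

\begin{proof}
We first record two properties of a general $\Phi$, valid for every slot $j$:
\begin{itemize}
\item[(a)] multiplication $V_j\otimes L\to(G_\Phi)_2$ is injective;
\item[(b)] if $x\notin Y(j)$, then $C_j(x,V)$ is not contained in $v\otimes L$ for any $v\in V$.
\end{itemize}
Both conditions are open. Condition (a) holds at $\Phi=0$ by Lemma \ref{l:free}. For (b), choose $k\leq4$ with $k\neq j$ and a non-degenerate symmetric form $\beta$ on $V/Y(j)$. Then take $\Phi_{jk}(uv)=\beta(u,v)(\eta^1_j\eta^1_k+\eta^2_j\eta^2_k)$, and zero for the other pairs.

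Next consider $\Phi=0$. If $(y,U)\in\Sigma(I)$, then $y^2\in I$, so $\Delta_Py\otimes\Delta_Qy=0$ for all disjoint $P,Q$. Hence all but one of the $n$ components of a representative of $y$ are equal, which means that $y\in V_j$ for some $j$. By (a), $U=V_j$. Since $\Sigma\to\cHgr$ is proper, we conclude the following for general $\Phi$. For every $(y,U)\in\Sigma(I_\Phi)$, there is a slot $j$ such that $\Delta_{(i,j)}\colon U\to V$ is an isomorphism for all $i\neq j$.

Fix such a flag, and let $P=(i,j)$. Choose $\lambda\in V^*\setminus\{0\}$ vanishing on $\Delta_Py$ and on all the $Y(k)$. This is possible because the $Y(k)$ are nested and have dimension less than $m/3$. For $Q$ disjoint from $P$, the map $(\lambda\otimes1)\Delta_{P,Q}$ kills the generators of $I_\Phi$. Apply it to $yy'$, where $y'\in U$ satisfies $\lambda(\Delta_Py')\neq0$. We obtain $\Delta_Qy=0$. As $i$ and $Q$ vary, this shows that $y\in V_j$.

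If $u+f\in U$ with $u\in V_j$ and $f\in L$, then (a) gives $C_j(y,u)+y\otimes f=0$. The first term lies in $Y_j\otimes L$, and it is zero when $y\in Y_j$. Whether or not $y\in Y_j$, we get $f=0$. So $U=V_j$ and $C_j(y,V)=0$, and (b) gives $y\in Y_j$. This proves the equality of sets.

A tangent vector to the flag variety at $(y,V_j)$ moves each $u\in V_j$ by $\tau(u)$ and moves $y$ by $x+\tau(y)$, where $\tau\colon V_j\to L$ is linear and $x\in V_j$. By (a), it is tangent to $\Sigma(I_\Phi)$ exactly when
\[
C_j(x,u)+u\otimes\tau(y)+y\otimes\tau(u)=0\qquad\text{for all }u\in V_j.
\]
Taking $u=y$ gives $\tau(y)=0$. Then (b) gives $x\in Y_j$, and hence $\tau=0$. So $\Sigma(I_\Phi)$ has the same tangent spaces as its reduced subscheme, which is smooth. Therefore it is reduced.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $Z$ be an irreducible component of $\cHgr$ containing the image of $W$. Then $[G]\in Z$. We claim that $Z$ determines the multiset $\{b_5,\dots,b_n\}$.

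Let $\Phi$ be general, and let $\cO$ be the completed local ring of $Z$ at $[I_\Phi]$. The scheme $\Sigma_\cO$ is proper over $\cO$, so its connected components correspond to those of its special fiber. By Proposition \ref{prop:Sigma}, we may write $\Sigma_\cO=\coprod_j\Sigma_j$, where $\Sigma_j$ has special fiber $\PP(Y_j)$. For $j\leq4$, all fibers of $\Sigma_j$ have dimension at most $1$, by semicontinuity.

For $j\geq5$, Proposition \ref{prop:persist} lifts $Y_j\subset V_j$ to a flag of direct summands $\mathcal Y\subset\mathcal V\subset S_1\otimes\cO$ whose product lies in the universal ideal. So $\Sigma_j$ contains the closed subscheme $\PP(\mathcal Y)\times\{\mathcal V\}$, which is flat over $\cO$ and has the same special fiber as $\Sigma_j$. By flatness, its ideal sheaf restricts to zero on the special fiber. By Nakayama's lemma and properness, this ideal sheaf is zero. Thus $\Sigma_j\simeq\PP^{b_j-1}_\cO$.

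Since $\Spec\cO\to Z$ hits the generic point, we have computed the geometric generic fiber of $\Sigma$ over $Z$. It has exactly $n-4$ connected components of dimension at least $2$, and their dimensions are $b_5-1,\dots,b_n-1$. This proves the claim.

There are $\lceil m/3\rceil-3$ integers $b$ with $3\leq b<m/3$. The number of multisets of $n-4$ such integers is $\binom{\lceil m/3\rceil+n-8}{n-4}$. So at least this many components of $\cHgr$ contain $[G]$, and Lemma \ref{l:graded} gives the first statement. For $m=n-1$, Stirling's formula shows that the binomial coefficient is $(4^{4/3}/3)^{n+o(n)}$, and $4^{4/3}/3>2$.
\end{proof}

\end{document}
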